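# Exact Outage Exponents for Multi-Cell Cooperation in Poisson–Voronoi Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-cell cooperation (MCC) removes the interference generated inside a cluster of base stations (BSs). For Poisson distributed BSs using channel inversion, Huang and Andrews bounded the rate at which outage probability decays with the expected cluster size $\ell$. Their analysis treats the link distances in different cells as independent. This paper determines the decay rates exactly, both under that approximation and for the actual Voronoi cells. For a cluster-center mobile and sparse scattering, the two answers differ. With independent distances, the decay is exponential for every path-loss exponent $\alpha>2$. With Voronoi cells, outage probability is $\exp\{-(c+o(1))\ell^{\alpha/(\alpha+2)}(\log\ell)^{2/(\alpha+2)}\}$ for an explicit $c$, because many BSs can surround one coverage hole and raise their powers together. In the remaining settings, outage probability follows a power law whose exponent and leading constant are obtained for both models.

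## I. Introduction

When the BSs of a cluster null their mutual interference, coverage is limited by the BSs outside the cluster. Huang and Andrews [1] measured the benefit of larger clusters by the *outage-probability exponent* (OPE), the negative logarithm of outage probability. They bounded the OPE in four settings, with a gap between the bounds in each. This paper closes the four gaps. It also removes an independence approximation underlying the bounds, which changes the order of the OPE in the first setting.

### A. Modeling Multi-Cell Cooperation

In [1], BSs form a Poisson point process (PPP), as in [2], and are clustered by a hexagonal lattice. Let $\varphi^{cc}$ and $\varphi$ denote the OPEs of a cluster-center mobile and a typical mobile. Theorems 1–4 of [1] state that

$$
\begin{aligned}
c_1\ell&\preceq\varphi^{cc}\preceq\tfrac43c_1\ell &&\text{(sparse scattering, }\alpha>4),\\
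c_2\ell^{\alpha/4}&\preceq\varphi^{cc}\preceq\tfrac43c_1\ell &&\text{(sparse scattering, }2<\alpha\le4),\\
(\tfrac{\alpha\nu}2-1)\log\ell&\preceq\varphi^{cc}\preceq\tfrac{\alpha\nu}2\log\ell &&\text{(rich scattering)},\\
(\tfrac12-\tfrac1\alpha)\log\ell&\preceq\varphi\preceq\tfrac12\log\ell &&\text{(either type)},
\end{aligned}\tag{1}
$$

where $c_1,c_2$ are constants and $\nu$ is the minimum diversity order.

Under channel inversion, the power of a BS depends on the distance to its mobile. The network described in [1] places this mobile uniformly in the Voronoi cell of the BS. This is the type I user process of [3] and is called the *Voronoi model* here. The proofs in [1] take the link distances to be independent and identically distributed (i.i.d.) Rayleigh variables, which is called the *i.i.d. model*. Later studies of the planar Voronoi model also rely on approximations [4], [5]. The large-deviation results for interference in [6], [7] concern signal strengths that are independent of the node locations.

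Several results in stochastic geometry bear on the Voronoi model. The tail of the radius of one cell is known sharply [8]. The probability that a cell has $k$ sides is $k^{-2k}e^{O(k)}$ [9], [10]. Closest to the present problem, Hirsch and Willhalm [11] obtain the upper large deviations of power-weighted edge lengths by separating a few exceptional nodes from the rest. They require the number of long edges near any point to be bounded. They note that Delaunay graphs violate this condition and that a growing number of nodes might then produce the deviation. The Voronoi model has this feature, and the main task below is to quantify it.

### B. Summary of Contributions and Organization

The following results hold for every $\alpha>2$.

1. For a cluster-center mobile, sparse scattering and the Voronoi model,
$$
\varphi^{cc}\sim\frac{\alpha+2}{\alpha}\left(\frac{\alpha^2}{\alpha+2}\log\ell\right)^{\frac2{\alpha+2}}(c_1\ell)^{\frac\alpha{\alpha+2}}.
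$$
This is the principal result. It shows that the first two lower bounds in (1) do not extend to the Voronoi model.

2. For the same setting and the i.i.d. model, $\varphi^{cc}\sim c_1\ell$. The factor $4/3$ and the distinction at $\alpha=4$ both disappear.

3. For a cluster-center mobile and rich scattering, outage probability is asymptotic to a constant times $\ell^{1-\alpha\nu/2}$ in both models.

4. For a typical mobile, outage probability is asymptotic to a constant times $\ell^{-1/2}$ in both models and for both types of scattering. This proves a scaling suggested heuristically in [1].

Section II specifies the models. Sections III and IV treat sparse and rich scattering, and Section V concludes. Lemmas are proved in the appendices.

### C. Notation

The relations $f\sim g$, $f\preceq g$ and $f\succeq g$ mean that $\lim f/g=1$, $\limsup f/g\le1$ and $\liminf f/g\ge1$, respectively. The symbol $|\cdot|$ denotes norm, cardinality or area, and $\bar{\mathcal A}$ is the complement of $\mathcal A$. The open disk with center $z$ and radius $r$ is $\mathcal O(z,r)$. It is *empty* if it contains no BS. The letter $C$ denotes a finite constant that may change between occurrences and never depends on $\ell$. The Mecke formula and the Laplace functional of a PPP are used in their standard forms [12].

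## II. Network Model

### A. Network Architecture

The BSs form a PPP $\Phi$ of density $\lambda$ in $\mathbb R^2$. Cluster regions are translates of the regular hexagon $\mathcal C$ with center at the origin and inradius $\rho$, so $\ell=2\sqrt3\lambda\rho^2$. Outage will depend only on ratios of distances. The unit of length is therefore chosen to make $\lambda=1/\pi$. A disk of radius $r$ is then empty with probability $e^{-r^2}$, and $\ell=2\sqrt3\rho^2/\pi$.

Let $\mathcal V_Y$ be the Voronoi cell of BS $Y$, and let $L_Y$ be the distance from $Y$ to its mobile $u(Y)$.

**Definition 1 (Link distances).** In the *Voronoi model*, the mobiles are conditionally independent given $\Phi$, with $u(Y)$ uniform in $\mathcal V_Y$. In the *i.i.d. model*, the $L_Y$ are independent marks with $\Pr(L_Y>t)=e^{-t^2}$.

The *cell radius* is $R_Y=\max_{u\in\mathcal V_Y}|u-Y|$, so $L_Y\le R_Y$ in the Voronoi model. If $R_Y\ge s$, convexity gives a point $c\in\mathcal V_Y$ with $|c-Y|=s$, and $\mathcal O(c,s)$ is empty. Fix seven equally spaced points on the circle of radius $s$ about $Y$. One of them is within $s/2$ of $c$, and the disk of radius $s/2$ about it is empty. Hence

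$$
{\Pr}^0(R\ge s)\le7e^{-s^2/4},\tag{2}
$$

where $\Pr^0$ and $\mathsf E^0$ refer to the typical BS (the Palm distribution).

### B. Multi-Cell Transmission

As in [1], zero-forcing beamforming cancels all intra-cluster interference, and noise is neglected. BS $Y$ transmits with power $\omega L_Y^\alpha/W_Y$, where $W_Y$ is its beamforming gain, so that its mobile receives power $\omega$. Its gain toward the mobile under study is $G_Y$. Put $\xi_Y=G_Y/W_Y$. Outage occurs when the signal-to-interference ratio is below $\theta>0$.

*Cluster-center mobile.* This mobile is placed at the origin without changing the law of the network. Its interference-to-signal ratio, outage probability and OPE are

$$
J=\sum_{Y\in\Phi\cap\bar{\mathcal C}}\xi_Y\left(\frac{L_Y}{|Y|}\right)^\alpha,\qquad P^{cc}_{\sf out}=\Pr(J>1/\theta),\qquad\varphi^{cc}=-\log P^{cc}_{\sf out}.\tag{3}
$$

*Typical mobile.* Here the origin is placed at the typical BS, whose mobile is $U^*$. In the Voronoi model, all cells are those of $\Phi\cup\{0\}$. In the i.i.d. model, $U^*$ is isotropic and independent of everything else, $\Pr(|U^*|>t)=e^{-t^2}$, and the BSs in $\mathcal O(U^*,|U^*|)$ are deleted. For a region $\mathcal A$, define

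$$
J^*(\mathcal A)=\sum_{Y\in\mathcal A}\xi_Y\left(\frac{L_Y}{|Y-U^*|}\right)^\alpha,
$$

where the sum is over the BSs other than the typical one. The position $V$ of the typical BS within its cluster is uniform in $\mathcal C$ and independent of these variables. Thus

$$
P_{\sf out}=\Pr\big(J^*(\bar{\mathcal C}-V)>1/\theta\big),\qquad\varphi=-\log P_{\sf out}.
$$

### C. Channel Models

Following the analysis in [1], the $\xi_Y$ are i.i.d. and independent of all locations and link distances. Their law does not depend on $\ell$.

**Assumption 1 (Sparse scattering).** The gains satisfy $W\ge\delta>0$ and $0\le G\le\gamma$, and $b=\gamma/\delta>0$ is the right endpoint of the support of $\xi$.

**Assumption 2 (Rich scattering).** The gain $G$ is exponential with unit mean. Independently, $W$ is a sum of $N$ independent unit-mean exponential variables. The random diversity order $N$ is an integer whose smallest possible value is $\nu\ge2$.

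Under Assumption 2,

$$
\Pr(\xi>t)=\mathsf E[(1+t)^{-N}]\le t^{-\nu},\qquad\lim_{t\to\infty}t^\nu\Pr(\xi>t)=\Pr(N=\nu)>0.\tag{4}
$$

## III. OPE with Sparse Scattering

### A. OPE for Cluster-Center Mobiles

Set $x=1/(\theta b)$. The constant $c_1$ of [1] is

$$
c_1=\frac{\pi}{2\sqrt3}\left(\frac{\delta}{\theta\gamma}\right)^{2/\alpha},\qquad\text{so that}\qquad c_1\ell=x^{2/\alpha}\rho^2.
$$

The Voronoi model is treated first. The dominant outage event will involve a hole with radius of order $r_0$ and a number of surrounding BSs of order $k_0$, where

$$
r_0=(\rho^\alpha\log\rho)^{\frac1{\alpha+2}},\qquad k_0=\left(\frac\rho{r_0}\right)^\alpha=\frac{r_0^2}{\log\rho}.
$$

Note that $r_0=o(\rho)$. Put $\beta=4\alpha/(\alpha+2)$. For fixed $\kappa>0$ and $k=\lceil\kappa k_0\rceil$,

$$
k=o(r_0^2),\qquad k\log(k^3/r_0^2)\sim\beta\kappa r_0^2.\tag{5}
$$

Define the cost function $\Psi(a,\kappa)=a^2+\beta\kappa$ on $[0,\infty)^2$. Elementary calculus gives

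$$
\Psi^*(x):=\min_{\kappa a^\alpha\ge x}\Psi(a,\kappa)=\frac{\alpha+2}\alpha\left(\frac{\alpha\beta x}2\right)^{\frac2{\alpha+2}}.\tag{6}
$$

The unique minimizer is $a_*=(\alpha\beta x/2)^{1/(\alpha+2)}$, $\kappa_*=xa_*^{-\alpha}$.

#### 1) Asymptotic Lower Bound on the OPE

The first step is to bound the number of BSs that can border one hole. Call a finite set $\{y_1,\dots,y_k\}$ *$(s,z)$-exposed* if, for each $i$, there is a point $v_i$ such that

$$
|v_i-z|\le s/2,\qquad|y_i-v_i|=s,\qquad|y_j-v_i|\ge s\quad\text{for all }j.
$$

Inversion about $z$ maps an exposed set to a set in convex position. The use of inversion to relate Voronoi cells to convex hulls is known from [13]. It allows the following result of Valtr to be applied.

**Lemma 1 ([14]).** The probability that $k$ independent uniform points in a parallelogram are in convex position is $\big[\binom{2k-2}{k-1}/k!\big]^2$. In particular, it is at most $16^k/(k!)^2$.

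**Lemma 2.** The expected number of $(s,z)$-exposed $k$-point subsets of $\Phi$ is at most $(As^2)^k/(k!)^3$, where $A=1296/\pi$.

The proof is in Appendix A.

Next, the BSs with very long cells are separated from the others. Fix $m>1$ with $\alpha(1-1/m)>2$. For $\epsilon>0$, let

$$
\mathcal K_\epsilon=\{Y\in\Phi:\rho\le|Y|\le\rho^m,\ R_Y\ge\epsilon r_0\}.
$$

Let $K_\epsilon=|\mathcal K_\epsilon|$, and let $\hat R_\epsilon$ be the largest cell radius in $\mathcal K_\epsilon$, or zero if the set is empty. Since $\xi_Y\le b$ and $L_Y\le R_Y$,

$$
\frac Jb\le\frac{K_\epsilon}{k_0}\left(\frac{\hat R_\epsilon}{r_0}\right)^\alpha+\Delta_\epsilon,\qquad\Delta_\epsilon=\sum_{Y\in\Phi\setminus\mathcal K_\epsilon,\ |Y|\ge\rho}\left(\frac{R_Y}{|Y|}\right)^\alpha.\tag{7}
$$

The two terms are controlled by the following lemmas, proved in Appendices B and C.

**Lemma 3.** For all $\epsilon,\eta>0$,
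$$
\liminf_{\rho\to\infty}\frac{-\log\Pr(\Delta_\epsilon>4\eta)}{r_0^2}\ge\frac{\eta\epsilon^{-\alpha}}{196}.
$$

**Lemma 4.** For every $\epsilon>0$ and every nonempty Borel set $\mathcal F\subset[0,\infty)^2$,
$$
\liminf_{\rho\to\infty}\frac{-\log\Pr\big((\hat R_\epsilon/r_0,K_\epsilon/k_0)\in\mathcal F\big)}{r_0^2}\ge\inf_{\mathcal F}\Psi.
$$

Outage means $J/b>x$. For $\eta<x/4$, (7) and the two lemmas therefore give

$$
\liminf_{\rho\to\infty}\frac{\varphi^{cc}}{r_0^2}\ge\min\left\{\frac{\eta\epsilon^{-\alpha}}{196},\ \Psi^*(x-4\eta)\right\}.
$$

Letting $\epsilon\to0$ and then $\eta\to0$ yields

$$
\varphi^{cc}\succeq\Psi^*(x)\,r_0^2.\tag{8}
$$

#### 2) Asymptotic Upper Bound on the OPE

A matching outage event is built from an empty disk of radius $ar_0$ just outside the cluster. About $\kappa k_0$ BSs are placed so close to its boundary that all their cells extend almost to its center. Appendix D estimates the probability of this event and proves the following.

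**Lemma 5.** In the Voronoi model, $\varphi^{cc}\preceq\Psi(a,\kappa)\,r_0^2$ whenever $\kappa a^\alpha>x$.

In the i.i.d. model, BSs cannot share the cost of a hole, and one interferer attains the exponent. The next lemma is proved in Appendix E.

**Lemma 6.** In the i.i.d. model, $\varphi^{cc}\sim x^{2/\alpha}\rho^2$.

#### 3) Main Result and Remarks

By (8) and Lemma 5, $\varphi^{cc}\sim\Psi^*(x)r_0^2$ in the Voronoi model. Substituting (6), $x\rho^\alpha=(c_1\ell)^{\alpha/2}$ and $2\log\rho\sim\log\ell$ gives the first part of the following theorem. Lemma 6 gives the second.

**Theorem 1.** Let $\alpha>2$ and let scattering be sparse. As $\ell\to\infty$,

1) in the Voronoi model,
$$
\boxed{\ \varphi^{cc}(\ell)\sim\frac{\alpha+2}{\alpha}\left(\frac{\alpha^2}{\alpha+2}\log\ell\right)^{\frac2{\alpha+2}}(c_1\ell)^{\frac\alpha{\alpha+2}};\ }
$$

2) in the i.i.d. model,
$$
\boxed{\ \varphi^{cc}(\ell)\sim c_1\ell.\ }
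$$

Four remarks follow.

1. Since $\alpha/(\alpha+2)<\min(1,\alpha/4)$, the Voronoi OPE is of smaller order than both lower bounds in [1, Theorem 1]. The cause is dependence between cells. If the $L_Y$ were independent with their exact Voronoi marginal law, then (2) and Appendix E, with $1-\epsilon$ replaced by $1/5$, would still give $\varphi^{cc}\succeq c_1\ell/5$.

2. The proof identifies how outage occurs. Remove an open neighborhood of $(a_*,\kappa_*)$ from the set $\{\kappa a^\alpha\ge x-4\eta\}$. For small $\eta$, the infimum of $\Psi$ over what remains exceeds $\Psi^*(x)$. By Lemmas 3 and 4, for all sufficiently small $\epsilon$, the pair $(\hat R_\epsilon/r_0,K_\epsilon/k_0)$ lies in that neighborhood with probability tending to one given outage. The number of exceptional BSs is thus about $\kappa_*k_0$, which grows without bound.

3. The bound (8) uses only $L_Y\le R_Y$, so it holds for every scheduling rule. To leading order, uniform scheduling has the same OPE as always serving the farthest point of each cell.

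4. The theorem is asymptotic, and no convergence rate is claimed. For the parameters simulated in [1] ($\alpha=4$, $\theta=3$, $\delta/\gamma=6$), the two leading terms last cross near $\ell=22$. The difference between the models need not be visible for small clusters.

### B. OPE for Typical Mobiles

#### 1) Interference from Distant BSs

The following estimate shows that mobiles deep inside a cluster contribute little to $P_{\sf out}$. It is also used in Section IV. Its proof, in Appendix F, applies the classical truncation method for heavy-tailed sums [15] conditionally on the cells.

**Lemma 7.** Suppose that $\Pr(\xi>t)\le Ct^{-\nu}$ for some $\nu\ge2$ and all $t>0$. Let $\Lambda_Y$ stand for $L_Y$ (in either model) or for $R_Y$. For a Borel set $\mathcal A\subset\bar{\mathcal O}(0,d)$, define
$$
Z=\sum_{Y\in\Phi\cap\mathcal A}\xi_Y(\Lambda_Y/|Y|)^\alpha,
$$
and let $F(y)$ be the expected number of terms exceeding $y$. For fixed $0<\eta<y$ and $d\to\infty$, uniformly in $\mathcal A$, one has $F(y)=O(d^{2-\alpha\nu})$ and
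$$
F(y)-o(d^{2-\alpha\nu})\le\Pr(Z>y)\le F(y-\eta)+o(d^{2-\alpha\nu}).
$$

#### 2) Contribution of the Cluster Edge

Seen from a BS near an edge, the exterior of a large cluster approaches a half-plane. Define

$$
\mathcal H_t=\{(y_1,y_2):y_1>t\},\qquad p(t)=\Pr\big(J^*(\mathcal H_t)>1/\theta\big).
$$

The function $p$ depends on the model and on the law of $\xi$, but not on $\ell$. The next lemma is proved in Appendix G.

**Lemma 8.** For either model and either type of scattering,
$$
\lim_{\rho\to\infty}\rho P_{\sf out}=2\int_0^\infty p(t)\,dt\in(0,\infty).
$$

#### 3) Main Result and Remarks

Substituting $\rho^2=\pi\ell/(2\sqrt3)$ gives the following theorem.

**Theorem 2.** For sparse scattering and either model, as $\ell\to\infty$,
$$
\boxed{\ P_{\sf out}\sim\frac{c_{\rm e}}{\sqrt\ell},\qquad c_{\rm e}=2\Big(\frac{2\sqrt3}\pi\Big)^{1/2}\int_0^\infty p(t)\,dt.\ }\tag{9}
$$

Equivalently, $\varphi=\frac12\log\ell-\log c_{\rm e}+o(1)$. The upper bound in the last line of (1) is therefore exact. The dependence between cells can affect only the constant.

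## IV. OPE with Rich Scattering

### A. OPE for Cluster-Center Mobiles

Apply Lemma 7 with $\Lambda_Y=L_Y$, $\mathcal A=\bar{\mathcal C}$ and $d=\rho$, so that $Z=J$. Write $q=\alpha\nu$. By the Mecke formula,

$$
F(y)=\frac1\pi\int_{\bar{\mathcal C}}{\Pr}^0\big(\xi L^\alpha>y|z|^\alpha\big)\,dz.
$$

The moment $\mathsf E^0[L^q]$ equals $\Gamma(1+q/2)$ in the i.i.d. model and is finite in the Voronoi model by (2). By (4) and dominated convergence,

$$
\lim_{t\to\infty}t^\nu\,{\Pr}^0(\xi L^\alpha>t)=\Pr(N=\nu)\,\mathsf E^0[L^q].
$$

Polar coordinates give

$$
\int_{\bar{\mathcal C}}|z|^{-q}\,dz=\frac{12\rho^{2-q}}{q-2}\int_0^{\pi/6}\cos^{q-2}\psi\,d\psi.
$$

These three identities determine $F(y)$ asymptotically for each $y>0$. Taking $y=1/\theta$ in Lemma 7 and letting $\eta\to0$ after $\rho\to\infty$ proves the following.

**Theorem 3.** For rich scattering and either model, as $\ell\to\infty$,
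$$
\boxed{\ P^{cc}_{\sf out}\sim c_{\rm r}\,\ell^{1-\alpha\nu/2},\ }
$$
where, with $q=\alpha\nu$,
$$
c_{\rm r}=\frac{12\,\theta^\nu\Pr(N=\nu)\,\mathsf E^0[L^q]}{\pi(q-2)}\Big(\frac{2\sqrt3}\pi\Big)^{\frac q2-1}\int_0^{\pi/6}\cos^{q-2}\psi\,d\psi.
$$

Here the lower bound in (1) is the exact one. To first order, outage probability equals the expected number of BSs that would cause outage on their own. For this reason only the marginal law of $L$ enters the result.

### B. OPE for Typical Mobiles

Lemma 8 also covers Assumption 2, which gives the last result.

**Theorem 4.** For rich scattering and either model, (9) holds with $p$ computed under Assumption 2.

## V. Concluding Remarks

The four OPEs bounded in [1] have been determined, with and without independent link distances. The independence approximation gives the correct order when outage is caused by a cluster edge or by fading at one BS. It fails for cluster-center mobiles with sparse scattering, where one hole lengthens many links at once.

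Open questions include the second-order term in Theorem 1, gains with tails between those of Assumptions 1 and 2, and a peak-power limit that grows with $\ell$.

## Appendix A: Proof of Lemma 2

Consider first $s=1$ and $z=0$. The points of an exposed set satisfy $1/2\le|y_i|\le3/2$, so their images under $w=y/|y|^2$ lie in $[-2,2]^2$. The condition $|y-v_i|\ge1$ is equivalent to

$$
(1-|v_i|^2)|w|^2+2v_i\cdot w\le1.
$$

Since $|v_i|<1$, this inequality describes a closed disk. The disk contains every $w_j$ and has $w_i$ on its boundary. Each $w_i$ is therefore a vertex of the convex hull of the images.

By Lemma 1, the $k$-tuples in convex position in $[-2,2]^2$ have volume at most $16^k\cdot16^k/(k!)^2$. The Jacobian of $w\mapsto y$ has absolute value $|y|^4\le81/16$. Hence the exposed $k$-tuples have volume at most $1296^k/(k!)^2$.

For general $s$, this volume is multiplied by $s^{2k}$. By the Mecke formula, the expected number of exposed subsets is the volume times $\pi^{-k}/k!$. ∎

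## Appendix B: Proof of Lemma 3

Let $\Phi_{s,z}$ be the set of BSs that lie on the boundary of some empty disk $\mathcal O(c,s)$ with $|c-z|\le s/2$. The following properties are used here and in Appendix C.

- **(P1)** If $R_Y\ge s$, then $Y\in\Phi_{s,z}$ for some $z\in\frac s2\mathbb Z^2$, and $|Y-z|\le3s/2$.
- **(P2)** Every subset of $\Phi_{s,z}$ is $(s,z)$-exposed. If $\Phi_{s,z}\ne\emptyset$, then $\mathcal O(z,s/2)$ is empty.
- **(P3)** The set $\Phi_{s,z}$ depends only on the BSs within distance $3s/2$ of $z$. Reducing lattice coordinates modulo 7 thus splits $\frac s2\mathbb Z^2$ into 49 classes, within each of which these sets are independent.
- **(P4)** If a functional $H\ge0$ does not decrease when BSs are added, then
$$
\mathsf E\big[H(\Phi)\mathbf 1\{\mathcal O(z,r)\text{ is empty}\}\big]=e^{-r^2}\mathsf E\big[H(\Phi\setminus\mathcal O(z,r))\big]\le e^{-r^2}\mathsf E[H(\Phi)].
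$$

Every BS contributing to $\Delta_\epsilon$ has $R_Y<2$, or $|Y|>\rho^m$, or $2\le R_Y<\epsilon r_0$. The three groups are bounded in turn, with $\rho$ sufficiently large throughout.

*Step 1: Small cells.* For $q>2$, the Laplace functional and the inequality $e^t-1\le2t$ on $[0,1]$ give
$$
\log\mathsf E\exp\Big(\sum_{|Y|\ge d}(d/|Y|)^q\Big)\le Cd^2.
$$
Consequently,
$$
\Pr\Big(\sum_{|Y|\ge d}|Y|^{-q}>y\Big)\le\exp(Cd^2-yd^q).\tag{10}
$$
Take $d=\rho$, $q=\alpha$ and $y=2^{-\alpha}\eta$. The first group contributes more than $\eta$ with probability at most $e^{-\rho^2}$.

*Step 2: Distant BSs.* By (2), the expected number of BSs with $|Y|>\rho^m$ and $R_Y\ge|Y|^{1/m}$ is at most
$$
14m\int_\rho^\infty t^{2m-1}e^{-t^2/4}\,dt\le e^{-\rho^2/5}.
$$
If there is no such BS, the second group contributes at most $\sum_{|Y|>\rho^m}|Y|^{-\alpha(1-1/m)}$. By (10), this sum exceeds $\eta$ with probability at most $e^{-\rho^2}$.

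*Step 3: One intermediate scale.* Let $1\le s\le\rho/2$ and $M_z=|\Phi_{s,z}|$. By (P2), (P4) and Lemma 2,
$$
\mathsf E\binom{M_z}k\le e^{-s^2/4}\frac{(As^2)^k}{(k!)^3},\qquad k\ge1.
$$
For $0\le w\le\log(2s)$, put $t=e^w-1$, so that $t\le\min(2s,2sw)$. Since $\sum_{k\ge1}y^k/(k!)^3\le y\exp(3y^{1/3})$,
$$
\mathsf E[e^{wM_z}]-1=\sum_{k\ge1}t^k\,\mathsf E\binom{M_z}k\le2Aws^3e^{3(2A)^{1/3}s-s^2/4}\le Cwe^{-s^2/8},\tag{11}
$$
with an absolute constant $C$.

Define
$$
X_s=\sum_{|Y|\ge\rho,\ R_Y\ge s}(\rho/|Y|)^\alpha,\qquad g(z)=\min\{1,(2\rho/|z|)^\alpha\}.
$$
For a BS in this sum, the lattice point in (P1) satisfies $|z|\le2|Y|$. Hence $X_s\le\sum_zg(z)M_z$, where $z$ ranges over $\frac s2\mathbb Z^2$. Also $\sum_zg(z)\le C\rho^2$ uniformly in $s$.

Apply Hölder's inequality over the 49 classes, independence within each class, and (11) with $w=g(z)\log(2s)$. The result is
$$
\log\mathsf E\exp\Big(\frac{\log(2s)}{49}X_s\Big)\le\frac{\log(2s)}{49}\,C\rho^2e^{-s^2/8}.
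$$
Markov's inequality now gives
$$
\Pr\big(X_s>C\rho^2e^{-s^2/8}+y\big)\le\exp\Big(-\frac{y\log(2s)}{49}\Big).\tag{12}
$$

*Step 4: Summing the scales.* Let $s_j=2^{-j}\epsilon r_0$ for the $O(\log\rho)$ indices $j\ge1$ with $s_j\ge1$. The intervals $[s_j,2s_j)$ cover $[2,\epsilon r_0)$. Apply (12) with $s=s_j$ and
$$
y_j=\eta2^{-j}\Big(\frac\rho{2s_j}\Big)^\alpha=\frac\eta2\,2^{(j-1)(\alpha-1)}\epsilon^{-\alpha}k_0\ge\frac\eta2\,j\,\epsilon^{-\alpha}k_0.
$$
Because $2s_j\ge2$ and $\alpha/(\alpha+2)>1/2$,
$$
j\log(2s_j)\ge\log(2s_j)+(j-1)\log2=\log(\epsilon r_0)\ge\tfrac12\log\rho.
$$
Each exceptional event in (12) therefore has probability at most $\exp(-\eta\epsilon^{-\alpha}r_0^2/196)$. If none occurs, the third group contributes at most
$$
\sum_j\Big(\frac{2s_j}\rho\Big)^\alpha X_{s_j}\le C\rho^{2-\alpha}\sum_js_j^\alpha e^{-s_j^2/8}+\eta\le2\eta.
$$
The last inequality holds because the sum over the dyadic values $s_j\ge1$ is bounded.

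Adding the three groups gives
$$
\Pr(\Delta_\epsilon>4\eta)\le3e^{-\rho^2/5}+C(\log\rho)\,e^{-\eta\epsilon^{-\alpha}r_0^2/196}.
$$
The lemma follows since $r_0=o(\rho)$. ∎

## Appendix C: Proof of Lemma 4

*Step 1: Quadrants.* It is first shown that, for fixed $a,\kappa\ge0$,
$$
\Pr(\hat R_\epsilon\ge ar_0,\ K_\epsilon\ge\kappa k_0)\le e^{-(\Psi(a,\kappa)-o(1))r_0^2}.\tag{13}
$$
Assume $a,\kappa>0$. If either is zero, the corresponding part of the argument is omitted. Put $s=\epsilon r_0$ and $k=\lceil\kappa k_0\rceil$.

If $\hat R_\epsilon\ge ar_0$, some BS in $\mathcal K_\epsilon$ lies on the boundary of an empty disk of radius $ar_0$. Hence $\mathcal O(z_0,ar_0-1)$ is empty for some $z_0\in\mathbb Z^2$ with $|z_0|\le2\rho^m$.

Call $z\in\frac s2\mathbb Z^2$ *active* if $|z|\le2\rho^m$ and $\Phi_{s,z}\ne\emptyset$. Each of the two lattices has at most $C\rho^{2m}$ points in this range. Fix an integer $n$ with $n\epsilon^2/4\ge\Psi(a,\kappa)$, and let $q=49n$. If more than $q$ points are active, then $n$ of them belong to one class. By (P2) and (P3), the probability of this is at most
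$$
(C\rho^{2m})^ne^{-n\epsilon^2r_0^2/4},
$$
which satisfies the bound in (13).

Suppose instead that at most $q$ points are active and $K_\epsilon\ge k$. Choose $k$ BSs from $\mathcal K_\epsilon$ and assign each to one active point using (P1). This produces lattice points $z_1,\dots,z_q$ and pairwise disjoint subsets of $\Phi$, the $i$-th of which is $(s,z_i)$-exposed. Their sizes $k_i\ge0$ sum to $k$.

For fixed $z_1,\dots,z_q$, let $H$ count all such families of subsets. Since the subsets are disjoint, the multivariate Mecke formula factorizes, and Lemma 2 gives
$$
\mathsf E[H]\le\sum_{k_1+\dots+k_q=k}\ \prod_{i=1}^q\frac{(As^2)^{k_i}}{(k_i!)^3}\le(As^2)^k\Big(\frac{q^k}{k!}\Big)^3\le\Big(\frac{Cr_0^2}{k^3}\Big)^k.
$$
Being exposed is a property of a subset alone, so $H$ does not decrease when BSs are added. By (P4) and a union bound over $z_0,\dots,z_q$, the remaining probability is at most
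$$
(C\rho^{2m})^{q+1}\,e^{-(ar_0-1)^2}\Big(\frac{Cr_0^2}{k^3}\Big)^k.
$$
Together with (5), this proves (13).

*Step 2: General sets.* Let $v=\inf_{\mathcal F}\Psi$, and choose $B$ with $\min(B^2,\beta B)\ge v$. The points of $\mathcal F$ outside $[0,B]^2$ lie in the two upper quadrants with corners $(B,0)$ and $(0,B)$.

Round the other points of $\mathcal F$ down to the grid $\zeta\mathbb Z^2$. This gives finitely many further corners, each with $\Psi\ge v-(2B+\beta)\zeta$. The resulting quadrants cover $\mathcal F$. Applying (13) to each and letting $\zeta\to0$ completes the proof. ∎

## Appendix D: Proof of Lemma 5

Fix $\epsilon\in(0,0.1)$ with $(1-\epsilon)^{\alpha+1}\kappa a^\alpha>x$. Put
$$
r=ar_0,\qquad k=\lceil\kappa k_0\rceil,\qquad h=\epsilon r/k^2.
$$
Let $z$ lie at distance $\rho+2r$ from the origin, on the ray through the midpoint of an edge of $\mathcal C$. Use polar coordinates $(t,\psi)$ about $z$.

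For $i=1,\dots,k$, consider the sector $|\psi-2\pi i/k|\le\pi/(4k)$. Let $\mathcal B_i$ be its part with $r\le t\le r+h$, and $\mathcal T_i$ its part with $\epsilon r/2\le t\le\epsilon r$. Their areas satisfy
$$
|\mathcal B_i|\ge\frac{\pi\epsilon r^2}{2k^3},\qquad|\mathcal T_i|=\frac{3\pi\epsilon^2r^2}{16k}.
$$

*Step 1: The BSs.* Let $E$ be the event that

- each $\mathcal B_i$ contains exactly one BS $Y_i$, and $\mathcal O(z,(1+3\epsilon)r)$ contains no other BS;
- each of the eight octants of the annulus $2r\le t\le3r$ contains a BS.

The two conditions are independent, and the second has probability tending to one. For large $\rho$,
$$
\Pr(E)\ge\frac12e^{-(1+3\epsilon)^2r^2}\Big(\frac{\epsilon r^2}{2k^3}\Big)^k.\tag{14}
$$

*Step 2: Their cells.* On $E$,
$$
\mathcal T_i\subset\mathcal V_{Y_i}\subset\mathcal O(z,15r).\tag{15}
$$
To verify this, note that two points with radii $t,t'$ and angular separation $\chi\in[0,\pi]$ have squared distance $(t-t')^2+4tt'\sin^2(\chi/2)$. Moreover, $4\chi^2/\pi^2\le4\sin^2(\chi/2)\le\chi^2$.

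Let $u\in\mathcal T_i$ have radius $t$, so that $h\le2t/k^2$. Its angular separation is at most $\pi/(2k)$ from $Y_i$ and at least $3\pi/(2k)$ from each $Y_j$ with $j\ne i$. Therefore
$$
|u-Y_i|^2\le(r-t)^2+2hr+\frac{3tr}{k^2}<(r-t)^2+\frac{9tr}{k^2}\le|u-Y_j|^2.
$$
Every remaining BS is at distance at least $(1+2\epsilon)r\ge|u-Y_i|$ from $u$. This proves the first inclusion.

If $u$ has radius $t\ge15r$, a BS $Y'$ of the annulus in the same octant satisfies
$$
|u-Y'|^2\le t^2-2\sqrt2\,rt+9r^2<t^2-2.2\,rt\le|u-Y_i|^2.
$$
This proves the second inclusion.

*Step 3: Mobiles and gains.* By (15), the $k$ cells have total area at most $225\pi r^2$. Given any $\Phi$ in $E$, the arithmetic–geometric mean inequality shows that $u(Y_i)\in\mathcal T_i$ for all $i$ with probability
$$
\prod_{i=1}^k\frac{|\mathcal T_i|}{|\mathcal V_{Y_i}|}\ge\Big(\frac{\epsilon^2}{1200}\Big)^k.
$$
Independently, all $\xi_{Y_i}\ge(1-\epsilon)b$ with probability $\Pr(\xi\ge(1-\epsilon)b)^k$. By Assumption 1, the product of these two probabilities is at least $e^{-Ck}$.

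When all these events occur, each $Y_i$ lies outside $\mathcal C$, with $|Y_i|\le\rho+4r$ and $L_{Y_i}\ge(1-\epsilon)r$. Hence
$$
\frac Jb\ge\frac{k(1-\epsilon)^{\alpha+1}r^\alpha}{(\rho+4r)^\alpha}\longrightarrow(1-\epsilon)^{\alpha+1}\kappa a^\alpha>x,
$$
so outage occurs for large $\rho$. By (14) and (5),
$$
\varphi^{cc}\preceq\big[(1+3\epsilon)^2a^2+\beta\kappa\big]r_0^2.
$$
Letting $\epsilon\to0$ proves the lemma. ∎

## Appendix E: Proof of Lemma 6

The lower bound on the OPE uses a truncated Chernoff bound, as in [15]. Let $T_Y=\min\{(L_Y/|Y|)^\alpha,x\}$. Outage implies $\sum_{|Y|\ge\rho}T_Y\ge x$.

Fix $\epsilon\in(0,1)$ and set $t=(1-\epsilon)\rho^2x^{2/\alpha-1}$. For $|Y|\ge\rho$, one has $T_Y\le x^{1-2/\alpha}(L_Y/\rho)^2$, and so $tT_Y\le(1-\epsilon)L_Y^2$. It follows that
$$
e^{tT_Y}-1\le tT_Ye^{tT_Y}\le t|Y|^{-\alpha}L_Y^\alpha e^{(1-\epsilon)L_Y^2}.
$$
Since $\mathsf E[L^\alpha e^{(1-\epsilon)L^2}]$ is finite, the Laplace functional gives
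$$
\log\mathsf E\exp\Big(t\sum_{|Y|\ge\rho}T_Y\Big)\le Ct\rho^{2-\alpha}.
$$
Therefore $\varphi^{cc}\ge t(x-C\rho^{2-\alpha})\sim(1-\epsilon)x^{2/\alpha}\rho^2$.

For the upper bound, take the unit disk outside $\mathcal C$ that touches the midpoint of an edge. It contains a BS with probability $1-e^{-1}$. That BS alone causes outage if
$$
\xi_Y\ge(1-\epsilon)b\qquad\text{and}\qquad L_Y>(\rho+2)\Big(\frac x{1-\epsilon}\Big)^{1/\alpha}.
$$
Hence $\varphi^{cc}\le(\rho+2)^2(x/(1-\epsilon))^{2/\alpha}+C$. Letting $\epsilon\to0$ in the two asymptotic bounds completes the proof. ∎

## Appendix F: Proof of Lemma 7

*Step 1: Moments.* For $q>2$, let $\Sigma_q=\sum_{|Y|\ge d}(\Lambda_Y/|Y|)^q$. Consider a unit square $\mathcal Q$ containing $M$ BSs. For an integer $n\ge1$, the Jensen and Cauchy–Schwarz inequalities give
$$
\mathsf E\Big(\sum_{Y\in\mathcal Q}\Lambda_Y^q\Big)^n\le\mathsf E\sum_{Y\in\mathcal Q}M^{n-1}\Lambda_Y^{qn}\le\big(\mathsf E[M^{2n-1}]\big)^{1/2}\big(\pi^{-1}\mathsf E^0[\Lambda^{2qn}]\big)^{1/2}.
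$$
The right side is finite by (2) or by the Rayleigh law, and it does not depend on the position of $\mathcal Q$. Minkowski's inequality over a tiling by unit squares then gives, for $d\ge3$,
$$
\mathsf E[\Sigma_q^n]\le Cd^{\,n(2-q)}.\tag{16}
$$
No independence between cells is needed here.

*Step 2: Conditional estimates.* Let $\mathcal G$ be the $\sigma$-field generated by $\Phi$ and the $\Lambda_Y$. Given $\mathcal G$, the terms $Z_Y$ of $Z$ are independent. Define
$$
f(y)=\sum_Y\Pr(Z_Y>y\mid\mathcal G)\le Cy^{-\nu}\Sigma_{\alpha\nu}.
$$
By (16), for each fixed $y>0$,
$$
F(y)=\mathsf E[f(y)]=O(d^{2-\alpha\nu}),\qquad\mathsf E[f(y)^2]=o(d^{2-\alpha\nu}).
$$
Bonferroni's inequality gives $\Pr(Z>y\mid\mathcal G)\ge f(y)-f(y)^2$. Taking expectations proves the lower bound.

For the upper bound, choose an integer $n$ with $n(\alpha-2)>\alpha\nu-2$, and put $h=\eta/n$. Let $Z'$ be the sum of the terms not exceeding $h$. Its conditional mean $\mu$ is at most $\mathsf E[\xi]\Sigma_\alpha$. The Chernoff bound for independent variables in $[0,h]$ gives
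$$
\Pr(Z'>\eta\mid\mathcal G)\le(e\mu/\eta)^{\eta/h}\le C\Sigma_\alpha^n.
$$
If $Z>y$, then some term exceeds $y-\eta$, or two terms exceed $h$, or $Z'>\eta$. Therefore
$$
\Pr(Z>y\mid\mathcal G)\le f(y-\eta)+f(h)^2+C\Sigma_\alpha^n.
$$
By (16) and the choice of $n$, the last two terms have expectation $o(d^{2-\alpha\nu})$. ∎

## Appendix G: Proof of Lemma 8

*Step 1: An integrable bound.* Let $\bar p(d)=\Pr(J^*(\bar{\mathcal O}(0,d))>1/\theta)$, so that $p\le\bar p$.

Let $Z$ be the sum in Lemma 7 with $\mathcal A=\bar{\mathcal O}(0,d)$. In the i.i.d. model take $\Lambda_Y=L_Y$. In the Voronoi model take $\Lambda_Y=R_Y$, computed from $\Phi$ alone, and note that adding the typical BS can only shrink cells. In both cases, $|U^*|\le d/2$ implies $J^*(\bar{\mathcal O}(0,d))\le2^\alpha Z$.

Both types of scattering satisfy the hypothesis of Lemma 7 with exponent 2. Using also (2),
$$
\bar p(d)\le7e^{-d^2/16}+O(d^{2-2\alpha}),
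$$
so $\bar p$ is integrable. The same comparison and (16) show that $J^*(\mathbb R^2)$ is almost surely finite. Hence $J^*(\bar{\mathcal O}(0,t))\to0$ almost surely as $t\to\infty$.

*Step 2: Absence of atoms.* Condition on the BS locations, $U^*$ and the gains. In both models the interferers' link distances are then independent and have no atoms. Almost surely, some BS in $\mathcal H_d$ has $\xi_Y>0$. Thus $\Pr(J^*(\mathcal H_d)=1/\theta)=0$.

*Step 3: The limit.* The distance $D$ from $V$ to the boundary of $\mathcal C$ has density $(2/\rho)(1-d/\rho)$ on $[0,\rho]$. Given $D=d$, the point $V$ is uniform on the boundary of the concentric hexagon with inradius $\rho-d$. Let $p_\rho(d)$ be the corresponding conditional outage probability.

The region $\bar{\mathcal C}-V$ contains a rotated copy of $\mathcal H_d$ and lies outside $\mathcal O(0,d)$. By isotropy,
$$
p(d)\le p_\rho(d)\le\bar p(d).
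$$
Fix $d$ and $t$. With conditional probability tending to one, $V$ is farther than $t$ from the lines through five of the six edges. In that case $\bar{\mathcal C}-V$ agrees with the rotated half-plane inside $\mathcal O(0,t)$. Therefore
$$
\limsup_{\rho\to\infty}p_\rho(d)\le\Pr\big(J^*(\mathcal H_d)+J^*(\bar{\mathcal O}(0,t))>1/\theta\big).
$$
By Steps 1 and 2, the right side tends to $p(d)$ as $t\to\infty$. Dominated convergence now gives
$$
\rho P_{\sf out}=2\int_0^\rho\Big(1-\frac t\rho\Big)p_\rho(t)\,dt\longrightarrow2\int_0^\infty p(t)\,dt<\infty.
$$

*Step 4: Positivity.* Choose $\xi_0>0$ with $\Pr(\xi\ge\xi_0)>0$, and $t\ge10$ with $\xi_0((t-5)/5)^\alpha>1/\theta$. With positive probability, $\Phi\cap\mathcal O(0,4t)$ consists of a single BS $Y\in\mathcal O((3,0),1)$.

In the Voronoi model, the cell of the typical BS then contains $\mathcal O(0,1)$, and the cell of $Y$ contains $\mathcal O((t,0),1)$. Both cells are almost surely bounded. In either model, it follows that
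$$
|U^*|<1,\qquad L_Y\ge t-5,\qquad\xi_Y\ge\xi_0
$$
hold together with positive probability. On this event $Y$ is not deleted in the i.i.d. model, and $|Y-U^*|\le5$. Hence $J^*(\mathcal H_2)>1/\theta$, so $p(2)>0$. Since $p$ is nonincreasing, its integral is positive. ∎
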